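\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\E{{\mathcal E}}
\def\sr{_{\scriptscriptstyle \R}}
\def\scc{_{\scriptscriptstyle \C}}
\def\pr{^{\scriptscriptstyle \R}}
\def\crr{^{\scriptscriptstyle CR}}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Exotic Cuntz Algebras: a Short Proof]{A Short Proof that the Stable Exotic Cuntz Algebras Come from Rank-3 Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L80}

\begin{abstract}
We give a short proof of the theorem of Boersema, Browne and Gillaspy that, for odd $n \geq 3$, the stabilized exotic Cuntz algebra $\mathcal K\sr \otimes\sr \E_n$ is the real $C^*$-algebra of a rank-3 graph with involution, with $\E_n$ as a corner. The proof rests on one explicit unitary and on the cokernel of a $2 \times 2$ integer matrix. It needs no spectral sequence, no real K\"unneth formula, and no computation of a united $K$-theory module. We also shorten the proof that rank 3 is optimal.
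\end{abstract}

\maketitle

\section{Introduction}

A complex $C^*$-algebra can have several real forms, and the Cuntz algebras $\mathcal O_n$ of \cite{cuntz} are a basic example. Boersema, Ruiz and Stacey \cite{brs} showed that $\mathcal O_n$ has exactly two real forms when $n \geq 3$ is odd. One is the real Cuntz algebra $\mathcal O_n\pr$. The other, the exotic Cuntz algebra $\E_n$, was first obtained from an abstract existence theorem \cite{boersema-JFA}.

Concrete models came from the higher-rank graphs of Kumjian and Pask \cite{kp}. An involution $\gamma$ of such a graph $\Lambda$ determines a real form $C^*\sr(\Lambda,\gamma)$ of $C^*(\Lambda)$, studied by Boersema \cite{boersema-MJM} in rank 1 and by Boersema and Gillaspy \cite{bg} in general. The main theorem of Boersema, Browne and Gillaspy \cite{bbg} provides a rank-3 graph with involution whose real $C^*$-algebra is isomorphic to $\mathcal K\sr \otimes\sr \E_n$ and has $\E_n$ as a corner. The purpose of this paper is to prove that result (Theorem \ref{thm:main}) more simply.

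The graph in \cite{bbg} is a product of three directed graphs. Two of them are copies of a graph with three ends, whose united $K$-theory is identified with that of $S\R = C_0((0,1),\R)$ through a spectral sequence, calculations on two auxiliary infinite graphs, and a degree-by-degree argument. The third is a finite graph whose united $K$-theory is imported from \cite[Example 6.2]{boersema-MJM}. The K\"unneth formula for $\mathcal{CRT}$-modules \cite{boersema2002} then yields the invariant of the product, which is matched with that of $\E_n$.

We keep from \cite{bbg} the form of the product and the idea of a graph with three ends. Two observations replace the calculations. First, we choose the infinite graph so that its complex $K$-theory is generated by an explicit unitary $u$ with $\overline u = u^*$. Functional calculus in $u$ is then a homomorphism from $S\R$ to the real graph algebra. Unlike an abstract isomorphism of invariants, a homomorphism can be tensored, and complex $K$-theory alone decides whether it is an isomorphism on real $K$-theory. Second, as $\mathcal O_n$ has only two real forms, we do not need the invariant of $\E_n$. It is enough to find a corner which is a real form of $\mathcal O_n$ and has $KO_{-2} \neq 0$. The only real $K$-theory left to compute for the product is the cokernel of $\left(\begin{smallmatrix} 0 & 2 \\ 1 & m \end{smallmatrix}\right)$, where $n = 2m+1$.

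As in \cite{bbg}, the last step depends on the classification results of \cite{brs}, by which $\E_n$ is defined. Our finite graph plays the role of \cite[Example 6.2]{boersema-MJM}, and we claim no novelty for it, but we verify directly the little that we need about it. Unitaries with the symmetry above represent $KO_{-1}$ in the picture of Boersema and Loring \cite{bl}, and a general recipe for $K_1$-classes of complex graph algebras, going back to R{\o}rdam, is given in \cite{cet}.

Section \ref{sec:prelim} collects standard tools. In Section \ref{sec:lower} we use them to reprove that ranks 1 and 2 are impossible (\cite[Corollary 4.3]{boersema-MJM}, \cite[Theorem 3.1]{bbg}). The obstruction is the one found in \cite{bbg}, but we reach it without a spectral sequence. Section \ref{sec:construction} proves the main theorem and is independent of Section \ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

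\subsection{Higher-rank graphs with involution}\label{sec:graphs}

All $k$-graphs are countable, row-finite and source-free, and we identify 1-graphs with directed graphs. We follow the conventions of \cite{kp}. Thus $v\Lambda^\ell$ is the set of paths of degree $\ell \in \N^k$ with range $v$, and the generators of $C^*(\Lambda)$ satisfy
\[ s_\lambda^* s_\lambda = s_{s(\lambda)}, \qquad s_v = \sum_{\lambda \in v\Lambda^\ell} s_\lambda s_\lambda^* . \]
An edge \emph{from $w$ to $v$} has source $w$ and range $v$.

An \emph{involution} of $\Lambda$ is a degree-preserving automorphism $\gamma$ with $\gamma^2 = \mathrm{id}$. It defines a \emph{conjugation} of $C^*(\Lambda)$, that is, an involutive conjugate-linear $*$-automorphism, by $\overline{s_\lambda} = s_{\gamma(\lambda)}$. The algebra of \cite[Definition 2.4]{bg} is
\[ C^*\sr(\Lambda,\gamma) = \{ a \in C^*(\Lambda) \mid \overline a = a \}, \]
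and its complexification is $C^*(\Lambda)$. The isomorphism $C^*(\Lambda_1 \times \Lambda_2) \cong C^*(\Lambda_1) \otimes C^*(\Lambda_2)$ of \cite[Corollary 3.5(iv)]{kp} sends $s_{(\lambda,\mu)}$ to $s_\lambda \otimes s_\mu$. It therefore respects conjugations, so that, as noted in \cite{bbg},
\begin{equation}\label{eq:product}
C^*\sr(\Lambda_1 \times \Lambda_2, \gamma_1 \times \gamma_2) \cong C^*\sr(\Lambda_1,\gamma_1) \otimes\sr C^*\sr(\Lambda_2,\gamma_2).
\end{equation}

Every $C^*(\Lambda)$ is separable and nuclear and satisfies the UCT \cite[Theorem 5.5]{kp}. The algebra of a strongly connected directed graph other than a single cycle is simple and purely infinite \cite[Section 5]{bprs}, and spatial tensor products of simple purely infinite algebras are again simple and purely infinite \cite[Section 4.1]{rordam}. Hence any finite product of such graphs has a UCT Kirchberg algebra as its complex $C^*$-algebra.

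\subsection{Real and complex $K$-theory}

Let $A$ be a real $C^*$-algebra with complexification $A\scc$. We write $KO_*(A)$ for its 8-periodic $K$-theory and $KU_*(A) = K_*(A\scc)$. The suspension $SA = S\R \otimes\sr A$ has $KO_i(SA) = KO_{i+1}(A)$, and likewise for $KU$. Complexification $c \colon KO_i \to KU_i$, realification $r \colon KU_i \to KO_i$, conjugation $\psi \colon KU_i \to KU_i$, and multiplication by the generator $\eta$ of $KO_1(\R)$ are natural and compatible with suspension. They satisfy $cr = 1 + \psi$, $2\eta = 0$ and $\eta^3 = 0$. With $\beta$ the complex Bott isomorphism, there is an exact sequence (see \cite[Section 1]{boersema2002})
\begin{equation}\label{eq:wood}
KO_{i-1}(A) \xrightarrow{\eta} KO_i(A) \xrightarrow{c} KU_i(A) \xrightarrow{r\beta^{-1}} KO_{i-2}(A) \xrightarrow{\eta} KO_{i-1}(A).
\end{equation}
The following consequence is well known; compare \cite{bousfield, boersema2002}.

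\begin{lemma}\label{lem:descent}
A $*$-homomorphism of real $C^*$-algebras which is an isomorphism on $KU_*$ is an isomorphism on $KO_*$.
\end{lemma}

\begin{proof}
Its mapping cone $C$ has $KU_*(C) = 0$. By \eqref{eq:wood}, $\eta$ is bijective on $KO_*(C)$. Since $\eta^3 = 0$, we get $KO_*(C) = 0$.
\end{proof}

\subsection{$K$-theory for directed graphs}\label{sec:toeplitz}

Let $G$ be a directed graph. Its Toeplitz algebra $\mathcal T$, with generators $t_v$ and $t_e$, fits in an extension
\[ 0 \to J \to \mathcal T \to C^*(G) \to 0, \]
where $J$ is generated as an ideal by the projections $q_v = t_v - \sum_{e \in vG^1} t_e t_e^*$. The two homomorphisms
\begin{equation}\label{eq:two-maps}
c_0(G^0) \to J, \quad \delta_v \mapsto q_v, \qquad \text{and} \qquad c_0(G^0) \to \mathcal T, \quad \delta_v \mapsto t_v,
\end{equation}
are isomorphisms on complex $K$-theory (\cite[Section 4]{pimsner}, \cite[Section 8]{katsura}). They identify $K_0(J) \to K_0(\mathcal T)$ with $-N$, where $N$ is the endomorphism
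\[ Nv = -v + \sum_{e \in vG^1} s(e) \]
of the free abelian group $\Z G^0$. So $K_0(C^*(G)) = \coker N$, and the index map is an isomorphism of $K_1(C^*(G))$ onto $\ker N$.

Now let $\gamma$ be an involution of $G$. It defines conjugations of $\mathcal T$, $J$ and $c_0(G^0)$ by permuting the generators, and all the maps above respect them. The real form $V$ of $c_0(G^0)$ is a direct sum, with one copy of $\R$ for each fixed vertex and one copy of $\C$ for each two-point orbit. Applying Lemma \ref{lem:descent} to the maps \eqref{eq:two-maps}, we recover the exact sequence of \cite{boersema-MJM}:
\begin{equation}\label{eq:graph-LES}
KO_i(V) \to KO_i(V) \to KO_i(C^*\sr(G,\gamma)) \to KO_{i-1}(V).
\end{equation}
Its middle map is induced by $\delta_v \mapsto s_v$.

From the $K$-theory of $\R$ and $\C$ we see that $KO_5(V) = KO_7(V) = 0$, that $KO_4(V)$ is torsion-free, and that $c$ identifies $KO_0(V)$ with the group $(\Z G^0)^\gamma$ of invariant vectors. By naturality of $c$, the first map of \eqref{eq:graph-LES} in degree 0 is the restriction of $-N$. Therefore
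\begin{equation}\label{eq:KO0}
KO_0(C^*\sr(G,\gamma)) = (\Z G^0)^\gamma \big/ N\big((\Z G^0)^\gamma\big), \qquad r[v] = [v + \gamma(v)],
\end{equation}
where the second formula follows from $cr = 1 + \psi$ for $V$ and the naturality of $r$.

Finally, $\mathcal O_n\pr$ comes from one vertex with $n$ loops and the trivial involution. Here $V = \R$, and $KO_6(\R) = KO_5(\R) = 0$, so \eqref{eq:graph-LES} gives
\begin{equation}\label{eq:On}
KO_{-2}(\mathcal O_n\pr) = 0.
\end{equation}

\section{Non-Existence in Ranks 1 and 2}\label{sec:lower}

The map $c \colon KO_0(\E_n) \to KU_0(\E_n)$ is surjective, because the unit generates $K_0(\mathcal O_n)$. Also $KO_{-2}(\E_n) = \Z_2$, by \cite{brs} or by the proof of Theorem \ref{thm:main}. So the next theorem shows that no graph with involution of rank at most 2 has the united $K$-theory $K\crr(\E_n)$.

\begin{theorem}\label{thm:lower}
Let $A = C^*\sr(\Lambda,\gamma)$, where $\Lambda$ has rank 1 or 2. If $c \colon KO_0(A) \to KU_0(A)$ is surjective, then $KO_{-2}(A) = 0$.
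\end{theorem}

\begin{proof}
By \eqref{eq:wood}, $\eta$ is injective on $KO_{-2}(A) = KO_6(A)$. In particular this group is annihilated by 2. It suffices to show that $\eta$ vanishes on it.

Let $G$ be the directed graph of edges of the first color, and let $B = C^*\sr(G,\gamma)$. Since $KO_5(V) = 0$, the sequence \eqref{eq:graph-LES} shows that $KO_5(B)$ embeds in the torsion-free group $KO_4(V)$, and that $KO_6(V) \to KO_6(B)$ is surjective. As $KO_7(V) = 0$, it follows that $\eta$ vanishes on $KO_6(B)$. This settles rank 1.

In rank 2, $C^*(\Lambda)$ is the Cuntz--Pimsner algebra of the $C^*(G)$-correspondence
\[ X = \overline{\operatorname{span}} \{ s_\lambda s_\mu^* \mid d(\lambda)_2 = 1, \ d(\mu)_2 = 0 \} \]
by \cite[Theorem 4.16]{fletcher}, where $d$ is the degree. The left action is injective and by compact operators, as $\Lambda$ is source-free and row-finite. Thus, with $\mathcal F$ the Fock module, we have an extension $0 \to \mathcal K(\mathcal F) \to \mathcal T_X \to C^*(\Lambda) \to 0$. The actions of $C^*(G)$ on the zeroth summand of $\mathcal F$ and on all of $\mathcal F$ give maps to $\mathcal K(\mathcal F)$ and to $\mathcal T_X$, which are isomorphisms on complex $K$-theory \cite[Section 8]{katsura}. The conjugation preserves $X$, so it acts on $\mathcal F$ and on the extension, compatibly with both maps. Lemma \ref{lem:descent} now gives an exact sequence
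\[ KO_6(B) \to KO_6(A) \to KO_5(B), \]
whose first map is induced by inclusion. The second map goes from a torsion group to a torsion-free group, so the first is surjective. Hence $\eta$ vanishes on $KO_6(A)$.
\end{proof}

\section{Existence in Rank 3}\label{sec:construction}

Fix an odd integer $n = 2m+1 \geq 3$. We first construct the factors of our rank-3 graph, and then give a criterion which identifies their product.

\begin{proposition}\label{prop:suspension}
There are an infinite, strongly connected directed graph with involution $(\Gamma,\sigma)$ and a $*$-homomorphism $\varphi \colon S\R \to C^*\sr(\Gamma,\sigma)$ which is an isomorphism on $KU_*$.
\end{proposition}

\begin{proof}
Consider the graph with vertex set $\Z$ which has a loop at every $j$, an edge from $j-1$ to $j$ for every $j$, and an edge from $j+2$ to $j$ for every odd $j$. Form $\Gamma$ by gluing two copies of it along the full subgraph on the negative integers, and let $\sigma$ exchange the copies. The vertices are written $j^\pm$, with $j^+ = j^-$ when $j < 0$. With its loops omitted, $\Gamma$ looks as follows.
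\[
\xymatrix@R=1.3em@C=1.7em{
 & & & & 0^+ \ar[r] & 1^+ \ar[r] \ar[dll] & 2^+ \ar[r] & 3^+ \ar[r] \ar@/_1.1pc/[ll] & \cdots \\
\cdots \ar[r] & {-3} \ar[r] & {-2} \ar[r] & {-1} \ar[ur] \ar[dr] \ar@/_1.1pc/[ll] \\
 & & & & 0^- \ar[r] & 1^- \ar[r] \ar[ull] & 2^- \ar[r] & 3^- \ar[r] \ar@/^1.1pc/[ll] & \cdots
}
\]
This is a connected union of directed triangles, so $\Gamma$ is strongly connected.

Let $P_0, P_1 \subseteq \Z\Gamma^0$ be spanned by the even and the odd vertices respectively. The loop at $v$ cancels the term $-v$ in $Nv$, so
\[ N(j^\pm) = (j-1)^\pm \ \text{ for even } j, \qquad N(j^\pm) \in (j-1)^\pm + P_1 \ \text{ for odd } j. \]
By the first formula, $N$ maps $P_0$ onto $P_1$ with kernel generated by $0^+ - 0^-$. By the second, the induced map $\Z\Gamma^0/P_0 \to \Z\Gamma^0/P_1$ carries the basis of odd vertices bijectively to the basis of even vertices. Hence $N$ is surjective and $\ker N = \Z(0^+ - 0^-)$. That is, $K_0(C^*(\Gamma)) = 0$ and $K_1(C^*(\Gamma)) \cong \Z$.

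The vertex $0^\pm$ receives exactly two edges: its loop $a_\pm$, and an edge $e_\pm$ from $-1$. In the Toeplitz algebra, put
\[ U = t_{a_+} + t_{e_+} t_{e_-}^* + t_{a_-}^*, \qquad Q = t_{0^+} + t_{0^-}. \]
The three terms of $U$ are partial isometries with orthogonal initial projections and orthogonal final projections, and
\begin{align*}
U^*U &= t_{0^+} + t_{e_-}t_{e_-}^* + t_{a_-}t_{a_-}^* = Q - q_{0^-}, \\
UU^* &= t_{a_+}t_{a_+}^* + t_{e_+}t_{e_+}^* + t_{0^-} = Q - q_{0^+}.
\end{align*}
So the image $u$ of $U + 1 - Q$ in the unitization of $C^*(\Gamma)$ is a unitary with index $\pm(0^+ - 0^-)$. Therefore $[u]$ generates $K_1(C^*(\Gamma))$, and
\[ C_0(\T \setminus \{1\}) \to C^*(\Gamma), \qquad f \mapsto f(u), \]
is an isomorphism on complex $K$-theory.

Exchanging the subscripts $+$ and $-$ turns $U$ into $U^*$, so $\overline u = u^*$. It follows that $\overline{f(u)} = f(u)^*$ for Laurent polynomials $f$, and by continuity for all $f \in C(\T)$. If $f$ is real-valued, this says that $\overline{f(u)} = f(u)$. Our map is thus the complexification of a $*$-homomorphism $\varphi$ from $S\R \cong C_0(\T \setminus \{1\}, \R)$ to $C^*\sr(\Gamma,\sigma)$.
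\end{proof}

\begin{proposition}\label{prop:finite}
There is a strongly connected directed graph with involution $(F_m,\tau)$, not a single cycle, such that $D = C^*\sr(F_m,\tau)$ has
\[ KU_0(D) \cong \Z_{2m}, \qquad KU_1(D) = 0, \qquad KO_0(D) \cong \Z_2, \]
and $c \colon KO_2(D) \to KU_2(D)$ is surjective.
\end{proposition}

\begin{proof}
Take three vertices $w, x, y$. Put one loop at $w$, put $m+1$ loops at each of $x$ and $y$, and join $w$ to each of $x$ and $y$ by one edge in each direction. Let $\tau$ fix $w$ and its loop, and exchange $x$ and $y$ together with their edges. Then
\[ Nw = x + y, \qquad Nx = w + mx, \qquad Ny = w + my. \]
Here $\det N = -2m$, and the relations $[y] = -[x]$ and $[w] = -m[x]$ hold in $\coker N$. So $KU_1(D) = 0$, and $KU_0(D)$ is cyclic of order $2m$ with generator $[x]$.

The invariant vectors have the basis $w$, $z = x+y$, and
\[ Nw = z, \qquad Nz = 2w + mz. \]
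By \eqref{eq:KO0}, $KO_0(D) \cong \Z_2$ and $r[x] = [z] = 0$. Thus $r$ vanishes on $KU_0(D)$, and \eqref{eq:wood} with $i = 2$ shows that $c$ is surjective in degree 2.
\end{proof}

To recognize $\E_n$ we use two facts from \cite{brs}.
\begin{enumerate}
\item[(R1)] A real $C^*$-algebra with complexification $\mathcal O_n$ is isomorphic to $\mathcal O_n\pr$ or to $\E_n$ \cite[Section 11]{brs}.
\item[(R2)] If $A\scc$ is simple and purely infinite, then so is $A$, and every element of $KO_0(A)$ is the class of a projection in $A$ \cite[Theorem 3.9 and Proposition 3.13]{brs}.
\end{enumerate}
In the situation of (R2), any projection $p$ is equivalent to a subprojection of any nonzero projection $q$, for the usual reason. Being infinite, $q$ dominates arbitrarily many orthogonal copies of some nonzero projection $q'$, and by simplicity $p$ is subequivalent to a finite sum of copies of $q'$.

\begin{lemma}\label{lem:recognition}
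Let $A$ be a real $C^*$-algebra such that
\begin{enumerate}
\item $A\scc$ is a UCT Kirchberg algebra with $KU_0(A) \cong \Z_{n-1}$ and $KU_1(A) = 0$;
\item $c \colon KO_0(A) \to KU_0(A)$ is surjective, and $KO_{-2}(A) \neq 0$;
\item $A$ contains an infinite sequence $(p_j)$ of nonzero orthogonal projections whose partial sums form an approximate unit.
\end{enumerate}
Then $A \cong \mathcal K\sr \otimes\sr \E_n$, and $pAp \cong \E_n$ for some projection $p \in A$.
\end{lemma}

\begin{proof}
By (2) and (R2), there is a projection $p \in A$ such that $c[p]$ generates $KU_0(A)$. It is nonzero, hence full. So $pA\scc p$ is a unital UCT Kirchberg algebra with $(K_0, [1], K_1) \cong (\Z_{n-1}, 1, 0)$, and it is isomorphic to $\mathcal O_n$ by the Kirchberg--Phillips theorem \cite{phillips}. Since $KO_{-2}(pAp) \cong KO_{-2}(A) \neq 0$, equation \eqref{eq:On} shows that $pAp \not\cong \mathcal O_n\pr$. By (R1), $pAp \cong \E_n$.

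Stability follows from the Eilenberg swindle. Consider the Hilbert $A$-modules $A \cong \bigoplus_j p_jA$ and $H = (pA)^\infty$, where the exponent denotes a countable direct sum. Each of $p$ and $p_j$ is subequivalent to the other, so $A \cong H \oplus Y$ and $H \cong A \oplus Y'$ for some modules $Y, Y'$. The first gives $A \cong A \oplus H$, because $H \cong H \oplus H$. The second gives $H \cong (A \oplus Y')^\infty \cong A \oplus H$, because $H \cong H^\infty$. Thus $A \cong H$, and taking compact operators yields $A \cong \mathcal K\sr \otimes\sr pAp$.
\end{proof}

\begin{theorem}[Boersema--Browne--Gillaspy]\label{thm:main}
For every odd $n \geq 3$ there is a row-finite, source-free rank-3 graph with involution $(\Lambda_n,\gamma_n)$ such that
\[ C^*\sr(\Lambda_n,\gamma_n) \cong \mathcal K\sr \otimes\sr \E_n, \]
and $p\, C^*\sr(\Lambda_n,\gamma_n)\, p \cong \E_n$ for some projection $p \in C^*\sr(\Lambda_n,\gamma_n)$.
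\end{theorem}

\begin{proof}
Let $(\Lambda_n,\gamma_n) = (\Gamma \times \Gamma \times F_m, \ \sigma \times \sigma \times \tau)$ and $A = C^*\sr(\Lambda_n,\gamma_n)$. By Section \ref{sec:graphs}, $A\scc$ is a UCT Kirchberg algebra, and by \eqref{eq:product} we have a $*$-homomorphism
\[ \Phi = \varphi \otimes \varphi \otimes \mathrm{id}_D \colon S^2 D \to A. \]
A homomorphism between separable complex UCT algebras which is an isomorphism on $K$-theory is a $KK$-equivalence \cite[Section 7]{rs}. So the complexification of $\varphi$ is a $KK$-equivalence, and hence so is that of $\Phi$. By Lemma \ref{lem:descent}, $\Phi$ induces isomorphisms
\[ KO_{i+2}(D) \cong KO_i(A), \qquad KU_{i+2}(D) \cong KU_i(A), \]
and they commute with $c$. Proposition \ref{prop:finite} now gives conditions (1) and (2) of Lemma \ref{lem:recognition}, with $KO_{-2}(A) \cong KO_0(D) \cong \Z_2$. For condition (3), take the sums of the vertex projections over each of the infinitely many $\gamma_n$-orbits in $\Lambda_n^0$. Both assertions follow from that lemma.
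\end{proof}

\end{document}
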